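# The relative index theorem for measured foliations without spectral hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benameur and Heitsch expressed the relative index of two leafwise Dirac operators that agree at infinity as a difference of supertraces of spectral projections. They assumed bounded geometry, finite measured dimension of both projections, and an integrability condition on exterior solutions. We prove their formula, with Cesàro summation and a rate of convergence, at almost every energy and with no spectral hypothesis. We prove the unsummed formula on arbitrary complete manifolds when just one projection has finite dimension. At energy zero we bound the defect in the formula by the local density of states, with the optimal constant. An example shows that "almost every" cannot be replaced by "every positive".

## 1. Introduction

### Setting

Let $M$ be a complete connected Riemannian manifold with a smooth oriented foliation $F$ of even dimension $p\ge2$. Let $\Lambda$ be a holonomy invariant transverse measure, finite on compact transversals. Together with leafwise volume it defines a measure $\mu$ on $M$. Let $D$ be the leafwise Dirac operator of a graded Hermitian Clifford module $E$ with Clifford connection, and write $D^2=\nabla^*\nabla+\mathcal R$.

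Let $(M',F',\Lambda',E',D')$ be a second set of such data. We assume that there are nonempty compact sets $K,K'$ and an isometry $\varphi:M\setminus K\to M'\setminus K'$, covered by a bundle isomorphism, which identifies all the data. **There are no other standing assumptions.** Put
$$I=\int_K \mathrm{AS}(D)\,d\Lambda-\int_{K'}\mathrm{AS}(D')\,d\Lambda',$$
where $\mathrm{AS}$ is the leafwise Atiyah–Singer form.

Write $A(x,y)$ for the leafwise kernel of an operator $A$, and set
$$P_\epsilon=1_{[0,\epsilon]}(D^2),\qquad \operatorname{Dim}P_\epsilon=\int_M\operatorname{tr}P_\epsilon(x,x)\,d\mu .$$
If $\operatorname{Dim}P_0<\infty$, put $\operatorname{Ind}D=\int_M\operatorname{str}P_0(x,x)\,d\mu$. Primes denote the corresponding objects on $M'$. The relative index formula is
$$\int_M\operatorname{str}P_\epsilon(x,x)\,d\mu-\int_{M'}\operatorname{str}P'_\epsilon(x,x)\,d\mu'=I. \tag{1}$$
At $\epsilon=0$ it reads $\operatorname{Ind}D-\operatorname{Ind}D'=I$.

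### Previous results

For a single leaf, Gromov and Lawson [GL, Theorem 4.18] proved (1) at $\epsilon=0$ when $\mathcal R$ is uniformly positive at infinity. For foliations, the best result we know is due to Benameur and Heitsch [BH, Theorems 4.6 and 4.12]. They identify $I$ with a relative index defined by parametrices, and prove (1) for $0\le\epsilon\le\epsilon_0$ under three hypotheses:

- **(H1)** The manifolds, leaves and bundles have bounded geometry.
- **(H2)** Both $\operatorname{Dim}P_{\epsilon_0}$ and $\operatorname{Dim}P'_{\epsilon_0}$ are finite, where $\epsilon_0>0$.
- **(H3)** The projection onto the $L^2$ solutions of $Du=0$ on an exterior region has integrable trace density near infinity.

The versions for Galois coverings [Be], von Neumann algebra coefficients [BC] and $C^*$-algebra coefficients [Bu2, Fr] also concern Fredholm operators.

For non-Fredholm operators on a single manifold, the analogue of (1) for heat operators is known [BMS, Bu1]. Carron [Ca] proved a relative theorem for an extended index of operators that are non-parabolic at infinity. Spatially truncated traces of sharp spectral projections appear in the Friedel sum rule, proved in [KKN] for Euclidean Schrödinger operators with decaying potentials.

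### New results

Let $\rho(x)\in[0,\infty]$ be the distance from $x$ to $K$ within the leaf of $x$. Define the finite quantities
$$S_\epsilon(s)=\int_{\rho\le s}\operatorname{str}P_\epsilon(x,x)\,d\mu-\int_{\rho'\le s}\operatorname{str}P'_\epsilon(x,x)\,d\mu',$$
$$N(s)=2+\int_{\rho\le s}\operatorname{tr}e^{-D^2}(x,x)\,d\mu+\int_{\rho'\le s}\operatorname{tr}e^{-D'^2}(x,x)\,d\mu'.$$
Leaves that miss $K$ are identified with leaves that miss $K'$. So when both projections have finite dimension, $S_\epsilon(s)$ tends to the left side of (1).

Our main theorem removes (H2) and (H3) entirely and weakens (H1).

**Theorem A.** *For Lebesgue almost every $\epsilon>0$, as $n\to\infty$ through the integers,*
$$\frac1n\int_0^nS_\epsilon(s)\,ds=I+O_\epsilon\!\left(\frac{\sqrt{\log n\,\log(nN(n))}}{n}\right). \tag{2}$$
*In particular, the limit is $I$ whenever $\log N(n)=o(n^2/\log n)$. If $\mathcal R$ and the Ricci curvature of the leaves are bounded below on $M$, for example under (H1), then for almost every $\epsilon>0$*
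$$\frac1n\int_0^nS_\epsilon(s)\,ds=I+O_\epsilon\Big(\sqrt{\tfrac{\log n}{n}}\Big).$$

The next theorem contains the Benameur–Heitsch formula. It removes (H1), (H3) and half of (H2).

**Theorem B.** *Suppose $\operatorname{Dim}P_{\epsilon_0}<\infty$ for some $\epsilon_0>0$. Then $\operatorname{Dim}P'_\epsilon<\infty$ for all $\epsilon<\epsilon_0$, and (1) holds for every $\epsilon\ge0$ at which both dimensions are finite. The hypothesis holds if $\mathcal R\ge\kappa$ outside a compact set for a constant $\kappa>\epsilon_0$.*

The third theorem treats $\epsilon=0$ without (H2). Fix a smooth $\theta:M\to[0,1]$ that vanishes near $K$ and equals $1$ outside a compact set. Transfer it to $M'$ by $\varphi$, extending by zero on $K'$. With $d$ the leafwise differential, put
$$v(\epsilon)=\int_M|d\theta|\operatorname{tr}(P_\epsilon-P_0)(x,x)\,d\mu,\qquad 
\Theta(\eta)=\int_{(0,1]}\frac{\eta\,dv(\epsilon)}{\epsilon+\eta^2}.$$
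These quantities are always finite, since $d\theta$ has compact support.

**Theorem C.** *If $\operatorname{Dim}P_0$ and $\operatorname{Dim}P_0'$ are finite, then*
$$|\operatorname{Ind}D-\operatorname{Ind}D'-I|\le\liminf_{\eta\downarrow0}\sqrt{\Theta(\eta)\Theta'(\eta)}. \tag{3}$$
*The constant $1$ in front of the right side is optimal. Moreover, $\operatorname{Ind}D-\operatorname{Ind}D'=I$ in each of the following cases.*

1. *Both kernels have finite dimension, $v(\epsilon)=o(\sqrt\epsilon)$ and $v'(\epsilon)=O(\sqrt\epsilon)$ as $\epsilon\downarrow0$.*
2. *$\operatorname{Dim}P_0<\infty$ and $\int_{(0,1]}\epsilon^{-1}dv<\infty$. Nothing is assumed about $D'$, and $\operatorname{Dim}P'_0<\infty$ is part of the conclusion.*

To our knowledge, Theorem A and inequality (3) are new even for a single manifold. Theorem B is known in that case. Section 6 shows that the exceptional set in Theorem A can contain positive energies, even under (H1), and that $o$ cannot be replaced by $O$ in Theorem C(1). We do not know whether the averaging in $s$, or a restriction on the growth of $N$, is necessary for convergence in Theorem A.

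The proof of Theorem A splits the discontinuous spectral cutoff into about $\log N(n)$ dyadic scales. Each scale contributes $O(1/n)$ at a typical energy. Under exponential growth, adding these bounds gives only $O(1)$. We show that the scales cancel like martingale differences. This idea comes from Makarov's work on Bloch functions [Ma] and from [CWW]. We also use slowly varying cutoffs as in [GL], and a variant of Bunke's cut-and-paste operator [Bu2].

## 2. One trace for both foliations

Put $X=M\sqcup M'$, $Z=K\sqcup K'$ and $H=D\oplus D'$. We regard $\mu,\rho,\theta,E$ as objects on $X$, and write $\Pi_\epsilon=P_\epsilon\oplus P_\epsilon'$. Let $\Gamma$ be the grading on $M$ and *minus* the grading on $M'$. Let $\sigma$ be the involution of $X\setminus Z$ given by $\varphi$ and $\varphi^{-1}$. It preserves $\mu$ and also acts on sections.

Let $\rho_0\le\rho$ be the ambient distance to $Z$. For $x\notin Z$, the number $\rho_0(x)$ is the largest radius of an open ball on which the exponential map of $X\setminus Z$ at $x$ is defined. The same description holds leafwise for $\rho$. Hence both functions are $\sigma$-invariant. Their sublevel sets are exponential images of closed disc bundles over $Z$, so they are compact. It follows that $\theta$ is smooth on $X$, vanishes near $Z$, and equals $1$ outside a compact set.

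The leaves of $F$ and $F'$ need not correspond, because exterior pieces may be joined differently inside $K$ and $K'$. We therefore use the equivalence relation on $X$ generated by the leaves and by $x\sim\sigma x$. On the transversals of a countable foliation atlas, it is generated by countably many partial Borel bijections preserving $\Lambda\sqcup\Lambda'$. Each class $[x]$ is a countable union of complete leaves.

Connes' construction ([Co]; see also [MS]) applies to this measured relation. The essentially bounded measurable families of operators on the spaces $L^2([x],E)$ form a von Neumann algebra $\mathcal N$. It has a faithful normal semifinite trace $\tau$, and for operators with measurable kernels
$$\tau(AA^*)=\int_X\int_{[x]}|A(x,y)|^2\,dy\,d\mu(x). \tag{4}$$
Such a double integral of a nonnegative Borel function is unchanged when the two arguments of the function are exchanged. This is the *mass transport identity*.

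Let $\mathcal L^1\subset\mathcal L^2\subset\mathcal N$ be the trace class and Hilbert–Schmidt ideals of $\tau$. We use cyclicity of $\tau$, the inequality $\|AB\|_1\le\|A\|_2\|B\|_2$, and the following consequence of normality:

**(N)** If $A\in\mathcal L^1$ and $B_k$ is a bounded sequence in $\mathcal N$ with $B_k,B_k^*\to0$ strongly, then $\|AB_k\|_1+\|B_kA\|_1\to0$.

On each class, $H$ is essentially self-adjoint and $e^{isH}$ has propagation at most $|s|$ [Ch]. The graphs of $H$ form a measurable field, since they are generated by sections supported in plaques. Thus bounded Borel functions of $H$ belong to $\mathcal N$.

**Lemma 1.** *Let $B$ be a bounded Borel endomorphism of $E$ with compact support. Then $B(H\pm i)^{-2p}$ and $(H\pm i)^{-2p}B$ lie in $\mathcal L^1$. For every bounded, rapidly decreasing Borel function $f$,*
$$\tau(Bf(H))=\int_X\operatorname{tr}\big(B(x)f(H)(x,x)\big)\,d\mu.$$

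*Proof.* Let $L$ be a leafwise differential operator of order at most $j$ with smooth compactly supported coefficients. Cover its support by finitely many foliation charts. Interior elliptic estimates and Sobolev embedding hold uniformly on their plaques, and the plaques of each chart are disjoint. Hence, uniformly in the class and in $x$,
$$\|Lu\|\le C\|(H\pm i)^ju\|,\qquad |Lu(x)|\le C\|(H\pm i)^{j+p}u\|.$$
So $L(H\pm i)^{-j-p}$ is bounded. The rows of its kernel are bounded in $L^2$ and vanish outside a set of finite measure. By (4), it lies in $\mathcal L^2$.

Choose $\chi_1,\chi_2\in C_c^\infty(X)$ with $B\chi_1=B$ and $\chi_2\chi_1=\chi_1$. Then
$$\chi_1(H\pm i)^{-2p}=\big[\chi_2(H\pm i)^{-p}\big]\big[(H\pm i)^p\chi_1(H\pm i)^{-2p}\big]$$
is a product of two elements of $\mathcal L^2$. Taking adjoints gives the other order. For the trace formula, factor $f$ into two rapidly decreasing functions and polarize (4). ∎

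Let $c$ denote Clifford multiplication, and put $J=\theta\sigma\in\mathcal N$. This operator is self-adjoint, preserves the domain of $H$, and satisfies
$$J^2=\theta^2,\qquad J\Gamma=-\Gamma J,\qquad W:=[H,J]=c(d\theta)\sigma .$$
We have $W=\chi W\chi$, where $\chi$ is the indicator of the compact set $\operatorname{supp}d\theta$. For $A\in\mathcal N$ define
$$\|A\|_J=\|(1-\theta^2)A\|_1+\|[J,A]\|_1.$$
If $\|A\|_J<\infty$ and $B\in\mathcal N$ anticommutes with $J$, put
$$\mathcal T_B(A)=\tau\big(B(1-\theta^2)A\big)+\tfrac12\tau\big(BJ[J,A]\big).$$

**Lemma 2.** *If in addition $BA\in\mathcal L^1$, then $\tau(BA)=\mathcal T_B(A)$. In particular,*
$$|\tau(BA)|\le\|B\|\,\|A\|_J. \tag{5}$$

*Proof.* We have $B(1-J^2)A=(1-J^2)BA$ and $BJ[J,A]=J^2BA+J(BA)J$. Take traces. ∎

The bound (5) does not depend on the size of the support of $B$. To use it we need two commutator estimates. For nonreal $z$,
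$$[J,(H-z)^{-1}]=(H-z)^{-1}W(H-z)^{-1}. \tag{6}$$
For a Schwartz function $q(t)=\int\hat q(s)e^{ist}ds$, put $\langle q\rangle=\int|s\hat q(s)|\,ds$. Duhamel's formula
$$[J,e^{isH}]=-i\int_0^se^{i(s-u)H}We^{iuH}du$$
gives, for bounded Borel functions $a$ and $b$,
$$\|a(H)[J,q(H)]b(H)\|_1\le\langle q\rangle\,\|a(H)Wb(H)\|_1. \tag{7}$$

**Lemma 3.** *The map $f\mapsto\|f(H)\|_J$ is a finite continuous seminorm on Schwartz space.*

*Proof.* Lemma 1 handles $(1-\theta^2)f(H)$. Let $R=(H+i)^{-1}$. By (6),
$$[J,R^{4p}]=\sum_{k=1}^{4p}R^kWR^{4p+1-k}.$$
In each term one exponent is at least $2p$, so the sum lies in $\mathcal L^1$. Now put $q(t)=(t+i)^{4p}f(t)$. Then
$$[J,f(H)]=[J,R^{4p}]q(H)+R^{4p}[J,q(H)],$$
and (7) applies to the last term. ∎

## 3. Smooth spectral cutoffs and Theorem B

Throughout this section, $\phi_n$ denotes either $(1-\rho/n)_+$ or $(1-\rho_0/n)_+$. It is compactly supported, $\sigma$-invariant and leafwise Lipschitz. The endomorphism $\Gamma c(d\phi_n)$ is self-adjoint and has norm at most $1/n$. Both $\Gamma\phi_n$ and $\Gamma c(d\phi_n)$ anticommute with $J$.

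**Lemma 4.** *For every bounded, rapidly decreasing Borel function $h$,*
$$\tau\big(\Gamma\phi_nHh(H)\big)=-\tfrac12\tau\big(\Gamma c(d\phi_n)h(H)\big). \tag{8}$$

*Proof.* By (N), we may assume that $h$ is supported in some $[-k,k]$. The projection $e=1_{[-k,k]}(H)$ commutes with $\Gamma$, and $H_k=He$ is bounded. Since $[H,\phi_n]=c(d\phi_n)$,
$$e\,c(d\phi_n)\,e=H_k\phi_ne-e\phi_nH_k.$$
Multiply by $\Gamma$ on the left and by $h(H)$ on the right, and take traces. By cyclicity and $\Gamma H_k=-H_k\Gamma$, each term on the right contributes $-\tau(\Gamma\phi_nHh(H))$. ∎

**Proposition 5.** *For every Schwartz function $f$,*
$$\tau(\Gamma\phi_nf(H))=f(0)I+O(1/n),\qquad \mathcal T_\Gamma(f(H))=f(0)I.$$

*Proof.* If $f(0)=0$, write $f(t)=th(t)$ with $h$ Schwartz. Then (8), (5) and Lemma 3 give the first formula.

Next, choose an even $\psi\in C_c^\infty(-1,1)$ with $\psi\ge0$ and $\psi=1$ near $0$. For $\delta>0$ put
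$$f_\delta(t)=(4\pi\delta)^{-1/2}\int\psi(s)e^{-s^2/4\delta}e^{ist}ds .$$
Let $Y=\{\rho\le1\}$. By finite propagation speed, the density $\operatorname{tr}(\Gamma f_\delta(H)(x,x))$ is odd under $\sigma$ outside $Y$. On $Y$ we have $|1-\phi_n|\le1/n$. Therefore
$$\tau(\Gamma\phi_nf_\delta(H))=I_\delta+O_\delta(1/n),\qquad I_\delta:=\tau(\Gamma1_Yf_\delta(H)).$$
Since $f_\delta(0)>0$, linearity gives the first formula for every $f$, with $I_\delta/f_\delta(0)$ in place of $I$. In particular, this quotient is independent of $\delta$.

As $\delta\to0$, the function $f_\delta(t)-e^{-\delta t^2}$ tends to zero in Schwartz space. By Lemma 1, the quotient therefore equals $\lim_{\delta\to0}\tau(\Gamma1_Ye^{-\delta H^2})$. The local index theorem [BGV, Chapter 4] says that the heat supertrace density converges to the Atiyah–Singer form. The convergence is uniform on compact subsets of $X$: by finite propagation speed it only involves small leafwise balls, and those centred in a compact set have uniformly bounded geometry. The contributions of $Y\setminus Z$ cancel under $\sigma$, so the limit is $I$.

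Finally, use the cutoffs defined by $\rho_0$, which converge to $1$ everywhere. Lemma 2 and (N) give
$$\tau(\Gamma\phi_nf(H))=\mathcal T_{\Gamma\phi_n}(f(H))\longrightarrow\mathcal T_\Gamma(f(H)).\qquad∎$$

**Proof of Theorem B.** Let $0\le\epsilon<\epsilon_0$. Choose a smooth even $f:\mathbb R\to[0,1]$, supported in $[-\sqrt{\epsilon_0},\sqrt{\epsilon_0}]$ and equal to $1$ on $[-\sqrt\epsilon,\sqrt\epsilon]$. By hypothesis, $f(H)1_M\in\mathcal L^1$. Since $J1_{M'}=1_MJ$,
$$f(H)1_{M'}=(1-\theta^2)f(H)1_{M'}+J[J,f(H)]1_{M'}+Jf(H)1_MJ.$$
All three terms lie in $\mathcal L^1$. Thus $f(H)\in\mathcal L^1$ and $\operatorname{Dim}P'_\epsilon<\infty$. Lemma 2 and Proposition 5 give $\tau(\Gamma f(H))=I$.

The operator $U=\operatorname{sgn}H$ anticommutes with $\Gamma$, and $U^2=1-\Pi_0$. Suppose $A\in\mathcal L^1$ is an even function of $H$ vanishing at $0$. Then $A=UAU$, so $\tau(\Gamma A)=\tau(U\Gamma UA)=-\tau(\Gamma A)$, and this trace is zero. Taking $A=f(H)-\Pi_0$ gives $\tau(\Gamma\Pi_0)=I$. Taking $A=\Pi_\epsilon-\Pi_0$, for any $\epsilon$ with $\tau(\Pi_\epsilon)<\infty$, gives (1).

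For the last assertion, there are a compact set $K_1$ and a constant $C$ with $\mathcal R\ge\kappa-C1_{K_1}$. The Bochner identity gives
$$\|Du\|^2\ge\kappa\|u\|^2-C\|1_{K_1}u\|^2$$
for compactly supported smooth sections on a leaf, and hence on the domain of $D$. Thus $(\kappa-\epsilon_0)P_{\epsilon_0}\le CP_{\epsilon_0}1_{K_1}P_{\epsilon_0}$. The right side has finite trace by Lemma 1. ∎

## 4. Sharp spectral cutoffs and Theorem A

Fix a real $g\in C_c^\infty(\mathbb R)$. Choose $g_1\in C_c^\infty(\mathbb R)$ with $0\le g_1\le1$ and $g_1=1$ on $\operatorname{supp}g$. By Lemma 1,
$$\nu(S)=\tau\big(\chi\,(g_1^21_S)(H)\big)$$
defines a finite positive measure on $\mathbb R$. Put
$$\mathcal P(\lambda,\eta)=1+\int\frac{\eta\,d\nu(t)}{(t-\lambda)^2+\eta^2},\qquad 
G_\ell=\Big\{\lambda:\sup_{0<\eta\le1}\mathcal P(\lambda,\eta)\le\ell\Big\}.$$
The sets $G_\ell$, $\ell\in\mathbb N$, are closed. Their union has full Lebesgue measure, because the Poisson integral is bounded by a multiple of the Hardy–Littlewood maximal function of $\nu$.

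In the next two results, constants depend only on the geometric data, $\theta$, $g$ and $g_1$.

### A single scale

**Lemma 6.** *Let $f$ be smooth and supported in $\operatorname{supp}g\cap[\lambda-\eta,\lambda+\eta]$. Suppose $|f^{(k)}|\le\eta^{-k}$ for $0\le k\le3$. Then $\|f(H)\|_J\le C\,\mathcal P(\lambda,\eta)$.*

*Proof.* In operator expressions we write $f$ for $f(H)$, and similarly for other functions. Since $f=g_1fg_1$, we have $\|(1-\theta^2)f\|_1\le C$ and
$$[J,f]=[J,g_1]f+g_1[J,f]g_1+f[J,g_1].$$
The outer terms have bounded trace norm by Lemma 3.

For the middle term, put $r(t)=\eta/(t-\lambda+i\eta)$ and $q=f/r^2$. The function
$$y\mapsto q(\lambda+\eta y)=(y+i)^2f(\lambda+\eta y)$$
is supported in $[-1,1]$ and is bounded in $C^3$ by an absolute constant. Its Fourier transform is therefore $O((1+|s|)^{-3})$. Rescaling gives $\langle q\rangle\le C/\eta$. Also $|q|\le2$ and $|r|\le1$.

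The operator $V=g_1rWrg_1$ satisfies
$$\|V\|_1\le\|W\|\,\|g_1r\chi\|_2\|\chi rg_1\|_2=\|W\|\int|r|^2d\nu\le\|W\|\,\eta\,\mathcal P(\lambda,\eta).$$
By (6), $g_1[J,r]g_1=V/\eta$. Applying the Leibniz rule to $f=rqr$ gives
$$g_1[J,f]g_1=\eta^{-1}Vqr+g_1r[J,q]rg_1+\eta^{-1}rqV.$$
Using (7) for the second term, each term has trace norm at most $C\|V\|_1/\eta$. ∎

### Cancellation between scales

**Proposition 7.** *Let $B$ be a self-adjoint, compactly supported Borel endomorphism with $\|B\|\le1$ and $BJ=-JB$. Put*
$$\xi(\lambda)=\tau\big(B\,(g1_{(\lambda,\infty)})(H)\big),\qquad N_B=\tau\big(1_{\{B\ne0\}}|g|(H)\big).$$
*There is a constant $C_0$, independent of $B$, such that for every unit interval $Q$, all integers $\ell,m\ge1$ and all $y\ge1$,*
$$\big|\{\lambda\in Q\cap G_\ell:|\xi(\lambda)|>C_0\ell y\sqrt m\}\big|\le2e^{-y^2/2}+2^{-m}N_B. \tag{9}$$

*Proof.* Define a real signed measure by $\alpha(S)=\tau(B(g1_S)(H))$. Since $\pm B\le1_{\{B\ne0\}}$, its total variation is at most $N_B$. We have $\xi(\lambda)=\alpha((\lambda,\infty))$.

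Fix an even $\zeta\in C_c^\infty(-1,1)$ with $\zeta\ge0$ and $\int\zeta=1$. Put $\zeta_j(t)=2^j\zeta(2^jt)$, and decompose
$$\xi=\zeta_0*\xi+\sum_{j=0}^{m-1}(\zeta_{j+1}-\zeta_j)*\xi+(\xi-\zeta_m*\xi). \tag{10}$$

*Step 1: the first and last terms.* We have $(\zeta_0*\xi)(\lambda)=\tau(Ba_\lambda(H))$, where
$$a_\lambda(t)=g(t)\int_{-\infty}^{t-\lambda}\zeta .$$
These functions form a bounded subset of Schwartz space. Hence $|\zeta_0*\xi|\le C$ by (5) and Lemma 3.

Next, $\|\xi-\xi(\cdot-s)\|_{L^1}\le|s|N_B$, so $\|\xi-\zeta_m*\xi\|_{L^1}\le2^{-m}N_B$. The last term of (10) therefore has modulus at most $1$ outside a set of measure at most $2^{-m}N_B$.

*Step 2: localizing the other terms to $G_\ell$.* The zeroth and first moments of $\zeta_1-\zeta_0$ vanish. Thus $\zeta_1-\zeta_0=\omega''$ for some $\omega\in C_c^\infty(-1,1)$. Put
$$b_j(\lambda)=-\int\omega(2^j(\lambda-t))\,d\alpha(t).$$
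Since $\xi'=-\alpha$ as distributions, $(\zeta_{j+1}-\zeta_j)*\xi=2^{-j}b_j'$. Apply (5) and Lemma 6 to the functions $t\mapsto g(t)\omega^{(k)}(2^j(\lambda-t))$, divided by a fixed constant. This gives
$$|b_j^{(k)}(\lambda)|\le C2^{jk}\,\mathcal P(\lambda,2^{-j}),\qquad k=0,1,2.$$

If $|\lambda-\lambda_0|\le3\eta$, then $(t-\lambda_0)^2+\eta^2\le19((t-\lambda)^2+\eta^2)$. Consequently $\mathcal P(\lambda,2^{-j})\le19\ell$ whenever $\operatorname{dist}(\lambda,G_\ell)\le3\cdot2^{-j}$.

Let $\beta_j$ be the convolution of $\zeta_j$ with the indicator of $\{\operatorname{dist}(\cdot,G_\ell)\le2\cdot2^{-j}\}$. It equals $1$ near $G_\ell$, vanishes at distance greater than $3\cdot2^{-j}$ from $G_\ell$, and satisfies $|\beta_j^{(k)}|\le C2^{jk}$ for $k\le2$. Set
$$u_j=2^{-j}(\beta_jb_j)'.$$
On $G_\ell$ we have $u_j=(\zeta_{j+1}-\zeta_j)*\xi$. On all of $\mathbb R$,
$$|u_j'|\le C\ell2^j,\qquad\Big|\int_a^bu_j\Big|\le C\ell2^{-j}\quad\text{for all }a<b. \tag{11}$$

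*Step 3: the martingale.* Let $\mathbb E_k$ denote averaging over the $2^k$ dyadic subintervals of $Q$. By (11),
$$|\mathbb E_ku_j|\le C\ell2^{k-j},\qquad|u_j-\mathbb E_ku_j|\le C\ell2^{j-k}.$$
Put $u=\sum_{j=0}^{m-1}u_j$. Then $|\mathbb E_0u|\le2C\ell$ and $|u-\mathbb E_mu|\le C\ell$. Using the first bound for $j\ge k$ and the second for $j<k$, we also get
$$|\mathbb E_ku-\mathbb E_{k-1}u|\le3C\ell\sum_j2^{-|j-k|}\le9C\ell .$$

Azuma's inequality [Az] states that a real martingale with $m$ increments bounded by $a$ ends more than $ay\sqrt m$ from its initial value with probability at most $2e^{-y^2/2}$. Hence $|u|\le12C\ell y\sqrt m$ on $Q$ outside a set of measure at most $2e^{-y^2/2}$. Together with (10) and Step 1, this proves (9). ∎

### Proof of Theorem A

Fix $0<a<b$, and choose a real even $f\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-b,b]$. Choose a real $g\in C_c^\infty(0,\infty)$ with $tg(t)=f(t)$ for $t\ge a$. For $\lambda\in[a,b]$ put $h_\lambda=g1_{(\lambda,\infty)}$. Since $\Gamma H\Gamma=-H$,
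$$\Pi_{\lambda^2}=f(H)-Hh_\lambda(H)-\Gamma Hh_\lambda(H)\Gamma .$$

Take $\phi_n=(1-\rho/n)_+=\frac1n\int_0^n1_{\{\rho\le s\}}ds$. Multiply the identity by $\Gamma\phi_n$ and take traces. The last two terms contribute equally. Lemma 4 and Proposition 5 give
$$\frac1n\int_0^nS_{\lambda^2}(s)\,ds=I+O(1/n)+\frac1n\xi_n(\lambda), \tag{12}$$
where $\xi_n$ is the function of Proposition 7 for $B_n=n\Gamma c(d\phi_n)$. Since $|g(t)|\le Ce^{-t^2}$, we have $N_{B_n}\le CN(n)$.

For $n\ge2$, apply (9) with
$$y=2\sqrt{\log n},\qquad m=\lceil\log_2(n^2N(n))\rceil.$$
For fixed $\ell$ and $Q$, the exceptional sets have measure $O(n^{-2})$. By the Borel–Cantelli lemma,
$$\xi_n(\lambda)=O_\lambda\big(\sqrt{\log n\,\log(nN(n))}\big)$$
for almost every $\lambda\in Q\cap G_\ell$. Take countable unions over $\ell$, $Q$ and $[a,b]$. The map $\lambda\mapsto\lambda^2$ preserves null sets, so (12) proves (2).

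It remains to show that the two curvature bounds imply $N(s)\le Ce^{Cs}$. Such bounds then hold on all of $X$, since $K'$ is compact. Write $B(x,r)$ for leafwise balls. By compactness, $\operatorname{vol}B(z,1)\ge c_0>0$ for all $z\in Z$. If $\rho(x)\le s$, then $B(x,s+1)\cap\{\rho\le1\}$ contains such a ball. Mass transport and Bishop's volume bound give
$$c_0\,\mu\{\rho\le s\}\le\int_{\rho\le1}\operatorname{vol}B(y,s+1)\,d\mu(y)\le Ce^{Cs}.$$
For the same points $x$, the Bishop–Gromov inequality gives $\operatorname{vol}B(x,1)\ge C^{-1}e^{-Cs}$.

Since $\mathcal R$ is bounded below, semigroup domination [Gü] bounds $\operatorname{tr}e^{-H^2}(x,x)$ by a constant times the scalar heat kernel of the leaf at time $1$. The Li–Yau estimate [LY] bounds the latter, on the diagonal, by $C/\operatorname{vol}B(x,1)$. Combining these estimates gives $N(s)\le Ce^{Cs}$. ∎

## 5. Energy zero: proof of Theorem C

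Assume $\Pi_0\in\mathcal L^1$, and put $\Pi^\perp=1-\Pi_0$. Choose $g\in C_c^\infty(-1,1)$ with $0\le g\le1$ and $g(0)=1$. Put $r_\eta(t)=i\eta/(t+i\eta)$. We again write functions in place of the corresponding functions of $H$. Set
$$a_\eta=\Pi^\perp gr_\eta,\qquad A_\eta=ga_\eta=gr_\eta g-\Pi_0 .$$
These operators have norm at most $1$. They and their adjoints tend strongly to zero as $\eta\downarrow0$. By Proposition 5 and Lemma 2,
$$I-\tau(\Gamma\Pi_0)=\mathcal T_\Gamma(A_\eta). \tag{13}$$

By (N), $\|(1-\theta^2)A_\eta\|_1\to0$. Using (6), we compute
$$\begin{aligned}[J,A_\eta]&=\Pi_0JA_\eta-A_\eta J\Pi_0+\Pi^\perp[J,gr_\eta g]\Pi^\perp\\
&=\Pi_0JA_\eta-A_\eta J\Pi_0+\Pi^\perp[J,g]a_\eta+a_\eta[J,g]\Pi^\perp+\frac1{i\eta}a_\eta Wa_\eta .\end{aligned}$$
The first four terms tend to zero in trace norm by (N).

Put $w=|d\theta|$. We can write $W=w^{1/2}W_0w^{1/2}$, where $\|W_0\|\le1$ and $W_0$ exchanges $M$ and $M'$. By the definition of $\Theta$,
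$$\|1_Mw^{1/2}a_\eta\|_2^2=\|a_\eta w^{1/2}1_M\|_2^2\le\eta\,\Theta(\eta),$$
and similarly on $M'$. Each of the two off-diagonal blocks of $a_\eta Wa_\eta$ therefore has trace norm at most $\eta\sqrt{\Theta(\eta)\Theta'(\eta)}$. Because of the factor $\frac12$ in $\mathcal T_\Gamma$, equation (13) gives
$$|I-\tau(\Gamma\Pi_0)|\le\sqrt{\Theta(\eta)\Theta'(\eta)}+o(1).$$
This proves (3). Optimality is proved in Section 6.2.

*Case 1.* Integration by parts gives
$$\Theta(\eta)=\frac{\eta\,v(1)}{1+\eta^2}+\int_0^{\eta^{-2}}\frac{v(\eta^2u)}{\eta\,(1+u)^2}\,du .$$
Since $\int_0^\infty\sqrt u\,(1+u)^{-2}du=\pi/2$,
$$\limsup_{\eta\downarrow0}\Theta(\eta)\le\frac\pi2\limsup_{\epsilon\downarrow0}\frac{v(\epsilon)}{\sqrt\epsilon}. \tag{14}$$
Thus $\Theta\to0$ and $\Theta'$ stays bounded, so the right side of (3) is zero.

*Case 2.* Put $C_1=\int_{(0,1]}\epsilon^{-1}dv$. The identity $HJP_0'=WP_0'=1_MWP_0'$ gives, for $0<\delta<1$,
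$$\|1_{\{\delta<|H|\le1\}}JP_0'\|_2^2\le\|w\|_\infty C_1,\qquad\|1_{\{|H|>1\}}JP_0'\|_2\le\|WP_0'\|_2<\infty .$$
Also $\Pi_0JP_0'=P_0JP_0'\in\mathcal L^2$. Letting $\delta\downarrow0$, normality gives $JP_0'\in\mathcal L^2$. Hence
$$P_0'=(1-\theta^2)P_0'+J(JP_0')\in\mathcal L^2,$$
which means $\operatorname{Dim}P_0'<\infty$. Finally, $\Theta(\eta)\le C_1\eta$, while $\eta\Theta'(\eta)\to0$ by dominated convergence. Again the right side of (3) is zero. ∎

For an instance of Case 2, take the product of $\mathbb R^4$ with any compact measured foliation, with leaves $\mathbb R^4\times L$ and the product Dirac operator. The heat kernel is $O(t^{-2})$ on the diagonal for $t\ge1$. Thus $P_0=0$ and $v(\epsilon)=O(\epsilon^2)$, and every compact modification satisfies $\operatorname{Ind}D'=-I$. Here every nonzero $P_\epsilon$ has infinite dimension, by translation invariance.

## 6. Sharpness

Both examples have bounded geometry and a single leaf of transverse mass one. Taking a product with a transverse circle gives examples of positive codimension.

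### 6.1. An exceptional positive energy

On $\mathbb R^2=\mathbb C$, take the twisted Dirac operator $D_1$ with $D_1^+=2\partial_{\bar z}+z$, and let $\gamma_1$ be its grading. Its kernel has positive chirality and consists of the $L^2$ functions $h(z)e^{-|z|^2/2}$ with $h$ entire. The projection onto this kernel has constant trace density $1/\pi$.

On $T^2=(\mathbb R/2\pi\mathbb Z)^2$, take
$$D_2^+=\partial_1+i\partial_2+a(y_1),\qquad a(y_1)=\tfrac14+\tfrac1{10}\sin y_1.$$
Without the sine term, the smallest singular value is $1/4$ and is simple, and all others are at least $3/4$. The sine term moves each singular value by at most $1/10$. So the least eigenvalue $\epsilon_*$ of $D_2^2$ is positive and simple in each chirality, and its eigenfunctions do not depend on $y_2$.

These eigenfunctions $u_\pm$, normalized in $L^2(T^2)$, are the positive ground states of $-\partial_1^2+a^2\mp\partial_1a$. They are different, because $a$ is not constant. Thus $k=u_+^2-u_-^2$ is a nonzero function of $y_1$ with mean zero. All Fourier coefficients of $t^2$ on $[-\pi,\pi]$ are nonzero. Hence there is a point $y_*\in T^2$ with
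$$c_*:=\int_{T^2}\operatorname{dist}(y,y_*)^2k(y)\,dy\ne0 .$$

Let $M=\mathbb R^2\times T^2$ and $D=D_1\otimes1+\gamma_1\otimes D_2$. Then $D^2=D_1^2+D_2^2\ge\epsilon_*$, and the supertrace density of $P_{\epsilon_*}$ is $k(y)/\pi$.

Choose $m\ge1$ with $0\ne m-1\in C_c^\infty(\mathbb R^2)$. Let $M'$ be the same manifold with the warped metric $|dz|^2+m(z)^{-2}|dy|^2$ and the same twisting connection. After the usual unitary rescaling of sections,
$$D'=D_1\otimes1+m\gamma_1\otimes D_2=\bigoplus_e\,(D_1+em\gamma_1),$$
where $e$ runs through the eigenvalues of $D_2$.

We claim that $P'_{\epsilon_*}=0$. Let $u$ lie in its range and in the summand belonging to $e$. Then
$$\sqrt{\epsilon_*}\,\|u\|^2\ge\big|\operatorname{Re}\langle(D_1+em\gamma_1)u,\gamma_1u\rangle\big|=|e|\langle mu,u\rangle .$$
Since $|e|\ge\sqrt{\epsilon_*}$, the section $u$ vanishes where $m>1$. It follows that
$$\epsilon_*\|u\|^2\ge\|D'u\|^2=\|D_1u\|^2+e^2\|u\|^2,$$
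so $D_1u=0$. Thus $u$ is real analytic and vanishes on an open set, and $u=0$.

Both operators are invertible, so $I=0$ by Theorem B. Let $K=K'$ be a closed ball of $M$ centred at $(0,y_*)$. Take its radius $r_0$ so large that it contains $\operatorname{supp}(m-1)\times T^2$. For every $s\ge0$,
$$S_{\epsilon_*}(s)=\int_{T^2}\big((r_0+s)^2-\operatorname{dist}(y,y_*)^2\big)k(y)\,dy=-c_*\ne I .$$
So the conclusion of Theorem A fails at $\epsilon_*>0$. Also $\operatorname{Dim}P'_{\epsilon_*}=0$ and $\operatorname{Dim}P_{\epsilon_*}=\infty$. Exchanging the two operators shows that the strict inequality $\epsilon<\epsilon_0$ in Theorem B is necessary.

### 6.2. The constant and the exponent in Theorem C

Let $M=M'=\mathbb R\times(\mathbb R/2\pi\mathbb Z)$, with coordinates $(t,y)$. Let $a(t)$ be smooth and nondecreasing, equal to $0$ for $t\le-1$ and to $1$ for $t\ge1$. Put
$$D^+=\partial_t+i\partial_y+a(t),\qquad D'^+=\partial_t+i\partial_y-a(t).$$
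These operators are identified by the identity on the left end and by $e^{-2iy}$ on the right end. Integrating the twisting curvatures gives $|I|=2$.

On the mode $e^{iky}$, the solutions of $D^\pm u=0$ are multiples of $\exp(\mp\int(a-k))$. None of these is square integrable unless it is zero, because $a-k$ does not change sign. The same holds for $D'$. Thus the left side of (3) equals $2$.

For $k\notin\{0,1\}$ we have $|a-k|\ge1$, so these modes of $D$ have no spectrum in $(-1,1)$. For $k=0$ the eigenvalue equation is
$$(\partial_t+a)\psi_1=z\psi_2,\qquad(-\partial_t+a)\psi_2=z\psi_1.$$
For $\operatorname{Im}z>0$, the solutions decaying at the left and right ends are given on those ends by
$$\psi^l=e^{-iz(t+1)}(1,-i),\qquad\psi^r=e^{-t\sqrt{1-z^2}}\Big(1,\frac{1-\sqrt{1-z^2}}z\Big).$$
Both extend analytically to $z=0$. There, with $\Omega(t)=\int_{-1}^ta$, they are multiples of $(e^{-\Omega},-ie^{\Omega})$ and $(e^{-\Omega},0)$.

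The trace of the Green kernel on the diagonal is, up to sign,
$$\frac{\psi^l_1\psi^r_1+\psi^l_2\psi^r_2}{\det(\psi^l,\psi^r)}.$$
It is analytic near $z=0$, and its value there is $\pm ie^{-2\Omega(t)}$. By Stone's formula, the local spectral density of this mode is continuous near energy zero and equals $\pi^{-1}e^{-2\Omega(t)}$ at zero.

The mode $k=1$ is treated in the same way after reflecting $t$. The modes of $D'$ are obtained from those of $D$ by exchanging chiralities and changing sign.

For $T>1$, choose $\theta=\theta(t)$ monotone on each half-line, equal to $0$ for $|t|\le T$ and to $1$ for $|t|\ge T+1$. Then
$$\lim_{\epsilon\downarrow0}\frac{v(\epsilon)}{\sqrt\epsilon}=\lim_{\epsilon\downarrow0}\frac{v'(\epsilon)}{\sqrt\epsilon}=\frac2\pi\big(2+O(e^{-2T})\big).$$
By (14), the right side of (3) is at most $2+O(e^{-2T})$. Letting $T\to\infty$ shows that the constant in (3) is optimal. Since $v$ and $v'$ are both $O(\sqrt\epsilon)$, the example also shows that $o$ cannot be replaced by $O$ in Theorem C(1).
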